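# A short proof of the limit theorems for critical first-passage percolation on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yao's theorem on the growth rate, mean and variance of Bernoulli critical first-passage times on the triangular lattice. We first show that the passage time from the origin, taken modulo 2, is again critical percolation. This turns passage times exactly into counts of interface loops. The Efron–Stein inequality then reduces the variance to that of a sum of independent variables. The proof uses no circuit duality, no multi-arm estimates, no Kesten–Zhang martingale and no earlier result on first-passage percolation.

## 1. Introduction

Give the sites of the triangular lattice $\mathbb V=\mathbb Z+e^{i\pi/3}\mathbb Z$ independent weights $t(v)$, each equal to $0$ or $1$ with probability $1/2$. Let $T(0,A)$ be the least total weight, endpoints included, of a path from $0$ to $A$. Put
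$$H_n=\{v\in\mathbb V:\operatorname{Re}v\ge n\},\qquad b_{0,n}=T(0,H_n).$$
For $|u|=1$, let $T(0,nu)$ be the passage time to the site nearest to $nu$, with ties broken deterministically. Set
$$\mu=\frac1{2\sqrt3\,\pi},\qquad \sigma^2=\frac2{3\sqrt3\,\pi}-\frac1{2\pi^2}.$$

**Theorem** (Yao [Y18, Theorem 1.1]). *As $n\to\infty$,*
$$\frac{b_{0,n}}{\log n}\to\mu\ \text{ a.s.},\qquad \frac{E\,b_{0,n}}{\log n}\to\mu,\qquad \frac{\operatorname{Var}b_{0,n}}{\log n}\to\sigma^2 .$$
*For each $u\in\mathbb C$ with $|u|=1$,*
$$\frac{T(0,nu)}{\log n}\to2\mu\ \text{ in probability but not a.s.},$$
$$\frac{E\,T(0,nu)}{\log n}\to2\mu,\qquad \frac{\operatorname{Var}T(0,nu)}{\log n}\to2\sigma^2 .$$

### Earlier work

Chayes, Chayes and Durrett [CCD] showed that critical passage times have mean of order $\log n$. Kesten and Zhang [KZ] proved that the variance has the same order, and obtained a central limit theorem. Yao proved the laws of large numbers with an unidentified constant in [Y14], and the theorem above in [Y18].

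The proof in [Y18] is the only one I know. The later extensions to near-critical weights [Y19] and to general critical weights [DHL] use its results as an input. A boundary analogue is proved in [JY].

### What is new

The contribution is the proof. Each of the three main steps of [Y18] is replaced by a shorter and more elementary one.

1. **From passage times to loops.** In [Y18], the time to cross an annulus is identified with a maximal number of disjoint circuits, and colours are then switched circuit by circuit. We use the single map $t\mapsto T(0,\cdot)\bmod 2$. It is a bijection on every finite connected graph, and it identifies the law of the whole field of passage times (Lemma 1). So it applies directly to $b_{0,n}$ and $T(0,nu)$.

2. **Convergence of loop counts.** Here [Y18] uses half-plane three-arm and whole-plane six-arm estimates. We use instead the fact that consecutive nested loops have opposite orientations (Lemma 4).

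3. **The variance.** This is the longest part of [Y18]. It imports the martingale representation and variance bounds of [KZ], and compares martingale increments with annulus times. We apply the Efron–Stein inequality once (Proposition 5).

The strong law and tail bound that [Y18] imports from [Y14], and the comparison that it takes from [DLW], are not needed either.

Like [Y18], we obtain the constants from the Camia–Newman scaling limit and the Schramm–Sheffield–Wilson formula. Neither result concerns passage times. Both were available in [Y14], where the constant was left open.

Several ideas are inherited. The parity map is a global form of Yao's colour switching, a technique that goes back to [ADA]. Cutting into long annuli and comparing with a renewal process follows [Y14, Y18]; see also [MWW]. That separating loops count the fewest interfaces a path must cross is noted in [CN06]. The failure of almost sure convergence is shown, as in [Y14], by finding a slow subsequence.

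## 2. Notation and quoted results

We write $\operatorname{sd}X=\sqrt{\operatorname{Var}X}$. This is a seminorm, and $\operatorname{sd}X\le\|X\|_2$. The letter $C$ denotes absolute constants that may change from line to line.

Let $\omega$ colour the sites $0$ or $1$, independently and with equal probabilities. Identify each site with its closed hexagon in the dual lattice; a hexagon has diameter less than $2$. Let $B(r)$ be the set of hexagons contained in $\{|z|<r\}$.

Almost surely all clusters are finite. The edges between hexagons of different colours then form disjoint simple closed curves, called *loops*. The hexagons touching a loop form its inner and outer *linings*. Each lining is connected and monochromatic. Whether a given curve is a loop depends only on the hexagons it touches. We orient each loop with colour $0$ on its right.

A closed curve $\ell$ *surrounds* $0$ if it avoids $0$ and has nonzero winding number about $0$. In that case, $\operatorname{CR}(\ell)$ denotes the conformal radius, seen from $0$, of the component of $\mathbb C\setminus\ell$ containing $0$.

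We quote two theorems.

**(CN)** [CN06, CN07; see also CN08, Theorem 2]. Recolour all hexagons outside $B(R)$ with colour $0$. Let $\Gamma_R$ be the resulting set of oriented loops, scaled by $1/R$. As $R\to\infty$, $\Gamma_R$ converges in law to $\Gamma$, the nested $\mathrm{CLE}_6$ in the unit disc, each of whose loops carries one orientation. The topology is the Hausdorff metric induced by the uniform distance between curves, modulo orientation-preserving reparametrisation.

**(SSW)** [SSW, Proposition 1, Theorem 1 and equation (3)]. The loops of $\Gamma$ surrounding $0$ form a nested sequence $\mathcal L_1,\mathcal L_2,\dots$. The numbers $S_k=-\log\operatorname{CR}(\mathcal L_k)$ are the partial sums of i.i.d. positive random variables with a density, and
$$E\,e^{\lambda S_1}=\frac1{2\cos\left(\frac\pi3\sqrt{1+12\lambda}\right)}\qquad(\lambda<5/48).$$

The remaining tools are textbook facts.

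* **RSW** [W]. There is $c>0$ such that, for all $x\in\mathbb C$ and $\rho\ge4$, the annulus $\{\rho<|z-x|<2\rho\}$ contains a circuit of a given colour around $x$ with probability at least $c$.
* **BK inequality** [Gr]. If a path of a given colour joins two given sets with probability $p$, then $k$ disjoint such paths exist with probability at most $p^k$.
* **Efron–Stein inequality** [BLM, Theorem 3.1]. Let $Z$ and $Z^{(0)},\dots,Z^{(q)}$ be square-integrable functions of independent variables $Y_0,\dots,Y_q$. If $Z^{(j)}$ does not depend on $Y_j$, then $\operatorname{Var}Z\le\sum_jE(Z-Z^{(j)})^2$.
* **Conformal radius** [P, Chapter 1]. It is monotone under inclusion of domains, and
$$\operatorname{dist}(0,\ell)\le\operatorname{CR}(\ell)\le4\operatorname{dist}(0,\ell).\tag{1}$$
If $\ell_n\to\ell$ uniformly and $\ell$ surrounds $0$, the components containing $0$ converge in the kernel sense. Hence $\operatorname{CR}(\ell_n)\to\operatorname{CR}(\ell)$, by Carathéodory's theorem.
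* **Renewal theory** [Gu, Chapter 2]. The count $\nu(L)=\#\{k\ge1:S_k\le L\}$ satisfies $E\nu(L)/L\to1/ES_1$ and $\operatorname{Var}\nu(L)/L\to\operatorname{Var}S_1/(ES_1)^3$.

Differentiating the logarithm of the formula in (SSW) gives $ES_1=2\sqrt3\,\pi$ and $\operatorname{Var}S_1=16\pi^2-12\sqrt3\,\pi$. Therefore
$$\frac{E\,\nu(L)}L\to\mu,\qquad\frac{\operatorname{sd}\nu(L)}{\sqrt L}\to\sigma\qquad(L\to\infty).\tag{2}$$

## 3. Passage times are loop counts

Let $G$ be a connected graph with a root $0$. For weights $t\in\{0,1\}^G$ on its sites, let $\tau_t(v)$ be the passage time from $0$ to $v$ in $G$. For a colouring $\omega\in\{0,1\}^G$, let
$$h_\omega(v)=\omega(0)+\text{the least number of colour changes along a path from $0$ to $v$}.$$
Allowing paths to repeat sites changes neither minimum.

**Lemma 1.** *If $G$ is finite, the map $t\mapsto\omega:=\tau_t\bmod2$ is a bijection of $\{0,1\}^G$, and $\tau_t=h_\omega$.*

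*Proof.* The values of $\tau_t$ at neighbouring sites differ by at most $1$. So $\omega$ changes along an edge exactly when $\tau_t$ does, and every path from $0$ to $v$ has at least $\tau_t(v)-\tau_t(0)$ colour changes. A time-minimising path has exactly that many, since $\tau_t$ is nondecreasing along it. As $\tau_t(0)=\omega(0)$, we get $\tau_t=h_\omega$.

Thus $\omega$ determines $\tau_t$. In turn $\tau_t$ determines $t$, because
$$t(0)=\tau_t(0),\qquad t(v)=\tau_t(v)-\min_{w\sim v}\tau_t(w)\quad(v\ne0).$$
The map is therefore injective, hence bijective. ∎

Return to the triangular lattice. Let $\Lambda(A)$ be the number of loops of $\omega$ that have $0$ on one side and all of $A$ on the other.

**Proposition 2.** *For every nonempty connected $A\subset\mathbb V$,*
$$T(0,A)\overset{d}{=}\omega(0)+\Lambda(A).$$

*Proof.* A bijection preserves the uniform measure. So, by Lemma 1, the fields $\tau_t$ and $h_\omega$ have the same law on every finite graph ball about $0$. As the ball grows, their values at any fixed site eventually equal their whole-lattice values. Hence $T(0,\cdot)\overset d=h_\omega(\cdot)$ as fields on $\mathbb V$.

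It remains to show that the least number of colour changes on a path from $0$ to $A$ is $\Lambda(A)$. A step changes colour exactly when it crosses a loop, so at least $\Lambda(A)$ changes are needed.

Now take a path with the fewest changes, and consider its first crossing of some loop $\ell$. The rest of the path, together with $A$, is a connected set containing a site on the far side of $\ell$. If this set also contained a site on the side of $0$, it would contain a site of the lining on that side. Following that lining instead of crossing $\ell$ would then save a colour change. So $\ell$ is crossed only once, and it separates $0$ from $A$. ∎

## 4. Counting the loops around the origin

For a set $D$ of hexagons, let $N(D)$ be the number of loops that surround $0$ and touch only hexagons of $D$. It depends only on the colours in $D$. Write $N_R=N(B(R))$.

One quantity will control all our error terms:
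$$K(r)=\#\{\text{loops of diameter at least } r/2\text{ that meet }\{|z|\le2r\}\}.$$
We use it through two geometric observations, valid for $r\ge4$.

* **(G1)** A loop that surrounds a site $v$ and touches a hexagon outside $v+B(r)$ has diameter at least $r-2\ge r/2$.
* **(G2)** A loop that surrounds $0$, and whose distance from $0$ lies in $[r/4,2r]$, is counted by $K(r)$.

**Lemma 3.** $\sup_{r\ge4}E\,K(r)^4<\infty$.

*Proof.* Call a path from $\{|z-x|\le\rho\}$ to $\{|z-x|\ge a\rho\}$ a *crossing at $x$*. By RSW in disjoint annuli, we can fix $a\ge2$ so that a crossing of a given colour has probability at most $1/2$, for all $x$ and all $\rho\ge4$.

Take $\rho=r/(8a)$. If $\rho<4$, then $K(r)$ is bounded by a deterministic constant. Otherwise, cover $\{|z|\le2r+1\}$ by a bounded number of discs of radius $\rho$.

Consider a loop counted by $K(r)$. The sites of its inner lining meet one of these discs and have diameter at least $r/2-2\ge2a\rho$. So they contain a monochromatic crossing at the centre of that disc. Inner linings of distinct loops are disjoint, since a hexagon can line from the inside only the innermost loop surrounding it.

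By BK, the probability of $k$ disjoint crossings of a given colour at a given centre is at most $2^{-k}$. Thus $K(r)$ is at most a sum of boundedly many variables with these geometric tails. ∎

**Lemma 4.** *For every integer $L\ge1$ and all sufficiently large $r$, depending on $L$, the variable $X=N(B(e^Lr)\setminus B(r))$ satisfies*
$$|EX-E\nu(L)|\le C,\qquad|\operatorname{sd}X-\operatorname{sd}\nu(L)|\le C,$$
*where $C$ does not depend on $L$.*

*Proof.* Put $R=e^Lr$ and $\varepsilon=e^{-L}$. Call a curve *large* if it surrounds $0$ and has conformal radius at least $\varepsilon$. The large loops of $\Gamma$ are $\mathcal L_1,\dots,\mathcal L_{\nu(L)}$. Almost surely none has conformal radius exactly $\varepsilon$. Let $M$ be the number of large loops of $\Gamma_R$.

*Step 1: $M$ converges in law to $\nu(L)$.* Along any sequence $R\to\infty$, (CN) and Skorokhod's theorem let us assume that $\Gamma_R\to\Gamma$ almost surely. Fix such a realisation.

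By (1), a large loop of $\Gamma_R$ stays at distance at least $\varepsilon/4$ from $0$. It is within $o(1)$ of a loop of $\Gamma$, uniformly over loops. For large $R$, that loop of $\Gamma$ has the same winding number about $0$, and so is one of the finitely many $\mathcal L_k$ with $\operatorname{CR}(\mathcal L_k)\ge\varepsilon/5$. Continuity of $\operatorname{CR}$ at these finitely many loops forces $k\le\nu(L)$ for large $R$. Conversely, each $\mathcal L_k$ with $k\le\nu(L)$ is a limit of loops of $\Gamma_R$, and these are eventually large.

So the large loops of $\Gamma_R$ eventually fall into $\nu(L)$ nonempty groups. The loops in the $k$th group converge to $\mathcal L_k$ and all have its winding number. The $\mathcal L_k$ have distinct conformal radii, and $\operatorname{CR}$ is monotone. Hence each group consists of loops that are consecutive in the nesting order around $0$.

But consecutive loops have opposite winding numbers. Indeed, no loop separates the two linings that face each other, so these linings have the same colour. Each group is therefore a single loop, and $M=\nu(L)$ for large $R$.

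*Step 2: comparison of $M$ and $X$.* The outermost loop around $0$ in the recoloured configuration encloses only hexagons of $B(R)$. So, with the possible exception of that one loop, the loops of $\Gamma_R$ around $0$ are exactly the loops counted by $N_R$, rescaled.

Take a loop counted by $N_R$, at distance $d$ from $0$. By (1), it is counted by both $M$ and $X$ if $d\ge r$, and by neither if $d<r/4$. Now (G2) gives
$$|M-X|\le1+K(r),\qquad \max(M,X)\le1+\sum_{i=0}^LK(e^ir).\tag{3}$$

By Lemma 3 and the second bound, $EM^4$ is bounded for fixed $L$. So, by Step 1, $EM\to E\nu(L)$ and $\operatorname{sd}M\to\operatorname{sd}\nu(L)$. The first bound gives $\|M-X\|_2\le C$, which completes the proof. ∎

**Proposition 5.** *As $R\to\infty$, $EN_R/\log R\to\mu$ and $\operatorname{Var}N_R/\log R\to\sigma^2$.*

*Proof.* Fix an integer $L\ge1$. Write $R=r_0e^{qL}$, with $q$ an integer and $4\le r_0<4e^L$, and put $r_j=r_0e^{jL}$. Partition $B(R)$ into
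$$A_0=B(r_0),\qquad A_j=B(r_j)\setminus B(r_{j-1})\quad(1\le j\le q).$$
The variables $X_j=N(A_j)$ are independent, and
$$N_R=\sum_{j=0}^qX_j+Z,\tag{4}$$
where $Z$ is the number of loops counted by $N_R$ that touch at least two of the sets $A_j$.

Let $Z_j$ be the number of these loops that touch $A_j$. Each of them touches both $B(r)$ and a hexagon outside $B(r)$, for $r=r_{j-1}$ or $r=r_j$. By (G1),
$$Z_j\le K(r_{j-1})+K(r_j),$$
with the first term omitted if $j=0$. The difference $Z-Z_j$ counts only loops that do not touch $A_j$, so it does not depend on the colours in $A_j$. Apply Efron–Stein with $Y_j$ the colouring of $A_j$ and $Z^{(j)}=Z-Z_j$. With Lemma 3, we obtain
$$EZ\le\sum_jEZ_j\le C(q+1),\qquad\operatorname{Var}Z\le\sum_jEZ_j^2\le C(q+1).\tag{5}$$

Lemma 4 applies to $X_j$ for all $j\ge j_0(L)$. The remaining $X_j$ are bounded by a constant depending only on $L$. The means and the variances of the $X_j$ add, so (4) and (5) give
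$$\limsup_{R\to\infty}\left|\frac{EN_R}{q}-E\nu(L)\right|\le C,\qquad
\limsup_{R\to\infty}\left|\frac{\operatorname{sd}N_R}{\sqrt q}-\operatorname{sd}\nu(L)\right|\le C .$$
Divide these inequalities by $L$ and $\sqrt L$ respectively, and note that $qL/\log R\to1$. Since $C$ does not depend on $L$, letting $L\to\infty$ and using (2) proves the claim. ∎

## 5. Proof of the theorem

**Point to half-plane.** Let $n\ge4$. Every loop counted by $N_n$ separates $0$ from $H_n$. Any other separating loop surrounds $0$, touches a hexagon outside $B(n)$, and meets the segment $[0,n]$. By (G1),
$$0\le\Lambda(H_n)-N_n\le K(n).$$
By Proposition 2 and Lemma 3, $b_{0,n}$ therefore has the law of $N_n$ plus an error bounded in $L^2$. Proposition 5 gives the limits of its mean and variance.

Take $n_k=2^{k^2}$. For each $\delta>0$, Chebyshev's inequality gives
$$P\big(|b_{0,n_k}-Eb_{0,n_k}|>\delta\log n_k\big)=O(k^{-2}).$$
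By Borel–Cantelli, $b_{0,n_k}/\log n_k\to\mu$ almost surely. Since $b_{0,n}$ is nondecreasing in $n$ and $\log n_{k+1}/\log n_k\to1$, it follows that $b_{0,n}/\log n\to\mu$ almost surely.

**Point to point.** Let $v$ be a site with $r:=|v|/2\ge4$. Let $N_r'$ count the loops that surround $v$ and touch only hexagons of $v+B(r)$. The sets $B(r)$ and $v+B(r)$ are disjoint, so $N'_r$ is an independent copy of $N_r$.

The loops counted by $N_r$ and by $N'_r$ all separate $0$ from $v$. Any other separating loop meets the segment $[0,v]$, and has diameter at least $r/2$ by (G1). Thus
$$0\le\Lambda(\{v\})-N_r-N_r'\le K(r).$$
Propositions 2 and 5 and Lemma 3 now give, as $|v|\to\infty$,
$$\frac{E\,T(0,v)}{\log|v|}\to2\mu,\qquad\frac{\operatorname{Var}T(0,v)}{\log|v|}\to2\sigma^2 .$$
Take $v$ to be the site nearest to $nu$. This gives the limits of the mean and variance of $T(0,nu)$. Convergence in probability follows from Chebyshev's inequality.

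**Failure of almost sure convergence.** By RSW and independence, almost surely infinitely many of the annuli $\{2^k<|z|<2^{k+1}\}$ contain a circuit of weight-zero sites around $0$. An optimal path to $H_{2^{k+1}}$ meets such a circuit. So every site of the circuit is reached in time at most $b_{0,2^{k+1}}$.

The circuit also crosses the ray $\{su:s>0\}$, so it passes within bounded distance of $nu$ for some integer $n\ge2^k$. For this $n$,
$$T(0,nu)\le b_{0,2^{k+1}}+C.$$
Hence $\liminf_nT(0,nu)/\log n\le\mu<2\mu$ almost surely. This completes the proof. ∎
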